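\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\begin{document}

\title{Unbounded multistability in the pendula chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A damped chain of pendula driven at one end is known, from experiments and simulations, to have three stationary states, one of which divides the driving frequency by an odd integer. We prove that the number of stable states has no bound and that every positive rational divisor other than one occurs, even integers included. For any length, coupling, nonzero driving amplitude and divisor, there is a window of driving frequencies where at least $c\,\delta^{-2/5}$ stable states with that divisor coexist at small damping $\delta$. The exponent is sharp on average over the parameters, and we obtain the exact constant. We also prove that, at all but countably many driving frequencies, a weakly driven and weakly damped chain has arbitrarily many stable states with distinct output frequencies.
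\end{abstract}

\maketitle

\section{Introduction.}

A row of pendula joined by torsion springs realizes the Frenkel-Kontorova model, which also describes dislocations and arrays of Josephson junctions \cite{BK}. Driving such a chain at one end has revealed supratransmission \cite{GL} and nonlinear bistability \cite{KL05}. Khomeriki and Leon \cite{KL08} then observed a third stationary state, in which a kink shuttles along the chain and the free end oscillates at an odd fraction of the driving frequency. Their evidence consists of experiments, simulations and a fit to solutions of the undamped sine-Gordon equation. They gave no proof of stability.

Odd subharmonic breathers have since been computed and observed in shaken chains \cite{Xu,Palmero}, and two coexisting attractors have been found numerically in an end-driven Klein-Gordon chain \cite{Kumar}. More is known for a single oscillator. The rf SQUID, which is the chain with one pendulum, shows many stable states in simulations near its main resonance \cite{HLT}. The number of attractors of the kicked rotor grows as the damping decreases \cite{Feudel}. Resonances of either parity are studied in Josephson circuits \cite{Burgelman} and by Melnikov theory of higher order \cite{GBD,BDG}. For several degrees of freedom, Ref.~\cite{CH} gives stability criteria at first order in a weak forcing.

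Here we prove that the discrete damped chain of Ref.~\cite{KL08} has arbitrarily many stable states and divides the frequency by any positive rational number other than one. We also count the states, without assuming that the drive or the coupling is small. The mechanism is an energy balance. An oscillation of large amplitude $a$ can draw a power of order $a^{-1/2}$ from the drive and loses a power of order $\delta a^2$. Locking is therefore possible up to $a\sim\delta^{-2/5}$, and the locked amplitudes are spaced by distances of order one.

Two of our tools are borrowed. Parametrizing solutions by their first harmonic and applying stationary phase is a method for resonant boundary value problems \cite{SS,Korman}. Resonant Hamiltonians that oscillate with the amplitude are familiar from wave heating of ions \cite{Karney}.

\section{Model Equations.}

The angles $u_1,\dots,u_N$, with $N\ge1$, obey
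\begin{align}
&\ddot u_n+\delta\dot u_n-\sigma^2(u_{n+1}+u_{n-1}-2u_n)+\omega_0^2\sin u_n=0,\nonumber\\
&u_0=b\cos\Omega t,\qquad u_{N+1}=u_N,\label{model}
\end{align}
where $\sigma>0$. We choose the unit of time so that $\omega_0=1$. A \textit{state} is a periodic solution, taken up to shifts by whole driving periods. It is \textit{stable} if all its Floquet multipliers lie strictly inside the unit circle, in which case it attracts nearby solutions exponentially.

Let $K$ be the matrix of the springs with $u_0=0$, and put $L=2N+1$. Its eigenvalues are $\lambda_j^2$, where
\[
\lambda_j=2\sigma\cos\frac{(N+1-j)\pi}{L},\qquad j=1,\dots,N.
\]
The lowest frequency $\lambda=\lambda_1$ has the unit eigenvector $\xi_n=2L^{-1/2}\sin(n\pi/L)$, with $0<\xi_1<\dots<\xi_N$. The following fact spares us any nonresonance hypothesis.

\medskip
\noindent\textbf{Lemma.} \textit{If $(j,k)\ne(1,1)$, then $(\lambda_j+\lambda_k)/\lambda$ is irrational.}

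\smallskip
\textit{Proof.} The number $\zeta=-e^{i\pi/L}$ is a primitive $L$th root of unity, and $\lambda_j/\sigma=\pm(\zeta^l+\zeta^{-l})$ with $l=N+1-j$. Since $N$ is prime to $L$, an automorphism of $\mathbb Q(\zeta)$ sends $\zeta^N$ to $\zeta$. It sends $\lambda/\sigma$ to a number of modulus $2\cos(\pi/L)$, and every $\lambda_j/\sigma$ to a number of no greater modulus. If the ratio were rational, it would be fixed by the automorphism and hence at most $2$. But it exceeds $2$. $\square$

\medskip
Fix coprime positive integers $m\ne p$, and put
\[
r=m/p,\qquad \omega=\Omega/r,\qquad T=2\pi m/\Omega .
\]
For a $T$-periodic solution, write the Fourier component of $\xi\cdot u$ at frequency $\omega$ as $a\cos(\omega t-\varphi)$, with $a\ge0$. Set $\tau=\omega t-\varphi$ and $\theta=r\varphi$. Then $u$ has period $\Theta=2\pi p$ in $\tau$, and
\begin{align}
&\omega^2u''+\delta\omega u'+Ku+\sin u=\sigma^2b\cos(r\tau+\theta)\,\mathbf e,\nonumber\\
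&u=a\xi\cos\tau+\Pi u.\label{scaled}
\end{align}
Here $\mathbf e=(1,0,\dots,0)$, the sine acts on each component, and $\Pi$ is the orthogonal projection that removes $\xi\cos\tau$ and $\xi\sin\tau$. We write $\langle\cdot\rangle$ for the mean over $0\le\tau\le\Theta$.

When $a>0$, a state determines $\theta$ modulo $2\pi/p$. If also $b\ne0$, its minimal period is $T$, because any period is a multiple of both $2\pi/\Omega$ and $2\pi/\omega$. In the states constructed below, the component at $\omega=p\Omega/m$ dominates the motion of the free end, so we call $\omega$ the output frequency.

By the Lemma, $r\lambda$ is not one of the $\lambda_j$. We may therefore define
\[
\phi=\sigma^2(K-r^2\lambda^2)^{-1}\mathbf e,\qquad\beta=b\phi .
\]
Note that $\phi_N\ne0$, since otherwise the recurrence, started at the free end, would give $\phi=0$. Let $q=p$ if $m+p$ is even and $q=2p$ otherwise. With $\psi_n=a\xi_n-\pi/4$ and $c_n=(r/\lambda)\sqrt{2/(\pi\xi_n)}$, put
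\begin{equation}\label{h}
h(a,\theta)=-\sum_{n=1}^N\frac{c_n}{q}\sum_{k=0}^{q-1}
\cos\Big[\psi_n+\beta_n\cos\Big(\theta+\frac{2\pi k}{q}\Big)\Big]
\end{equation}
and $\Delta=h_{aa}h_{\theta\theta}-h_{a\theta}^2$. Both functions are even in $\theta$.

It is convenient to prescribe $(a,\theta)$ and solve for $(\Omega,\delta)$, allowing either sign of $\delta$.

\medskip
\noindent\textbf{Proposition 1.} \textit{There are $a_0$ and a neighbourhood $\mathcal D$ of $(r\lambda,0)$ such that, for each $a\ge a_0$ and each $\theta$, problem \eqref{scaled} has exactly one $\Theta$-periodic solution $(u,\Omega,\delta)$ with $(\Omega,\delta)\in\mathcal D$. It satisfies}
\begin{align}
u&=a\xi\cos\tau+\beta\cos(r\tau+\theta)+O(a^{-1/2}),\label{u}\\
\Omega&=r\lambda+a^{-3/2}\big[h_a+O(a^{-1/2})\big],\label{Om}\\
\delta&=2a^{-5/2}\big[h_\theta+O(a^{-1/2})\big],\label{de}
\end{align}
\textit{where \eqref{u} holds in $C^1$. The solution is holomorphic, and the estimates are uniform, for ${\rm Re}\,a\ge a_0$, $|{\rm Im}\,a|\le1$, $|{\rm Im}\,\theta|\le1$ and $b$ in a fixed disc. In particular, the estimates may be differentiated.}

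\smallskip
\textit{Proof.} Put $\alpha=\omega^2$, $\gamma=\delta\omega$ and $\mathcal L=\alpha\partial_\tau^2+\gamma\partial_\tau+K$. At $(\alpha,\gamma)=(\lambda^2,0)$, the Lemma shows that the periodic kernel of $\mathcal L$ is spanned by $\xi\cos\tau$ and $\xi\sin\tau$. Hence $\GG=\mathcal L^{-1}\Pi:C^0\to C^2$ is bounded and holomorphic on a complex bidisc about this point. Let $z$ be $\GG$ applied to the driving term, and write $u=a\xi\cos\tau+z+w$ with $\Pi w=w$. Problem \eqref{scaled} becomes
\begin{align}
w&=-\GG\sin u,\nonumber\\
\alpha&=\lambda^2+2a^{-1}\langle\xi\cos\tau\cdot\sin u\rangle,\label{fix}\\
\gamma&=2a^{-1}\langle\xi\sin\tau\cdot\sin u\rangle.\nonumber
\end{align}
Every real solution has $\|w\|_{C^1}\le R$ for a fixed $R$, because $|\sin u_n|\le1$.

Define $\|f\|_*=\max_{0\le\tau\le\Theta}|\int_0^\tau f|$. The van der Corput estimate \cite{Stein} gives
\begin{equation}\label{vdc}
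\|e^{\pm ia\xi_n\cos\tau}g\|_*\le C|a|^{-1/2}\|g\|_{C^1},
\end{equation}
where the bounded imaginary part of $a$ is absorbed into $g$. Thus $\|\sin u\|_*$ and $\|\cos u\|_*$ are $O(a^{-1/2})$ for $\|w\|_{C^1}\le2R$. Moreover $\|\GG f\|_{C^1}\le C\|f\|_*$. To see this, write $f=\langle f\rangle+F'$ with $F$ periodic and $\|F\|_{C^0}\le C\|f\|_*$, and commute $\GG$ with $\partial_\tau$.

The right side of \eqref{fix} therefore maps the product of the ball of radius $2R$ and the bidisc holomorphically into an $O(a^{-1/2})$ neighbourhood of its centre. By Cauchy's inequality, it is a contraction on the product of half the size when $a$ is large. This gives existence, uniqueness and holomorphy. It also gives $\|w\|_{C^1}=O(a^{-1/2})$, $w''=O(1)$, and $\alpha-\lambda^2,\gamma=O(a^{-3/2})$. Hence $z=\beta\cos(r\tau+\theta)+O(a^{-3/2})$, and \eqref{u} follows.

The estimate of $\gamma$ can be improved. Multiply the equation $\mathcal L(u-z)+\sin u=0$ by $u'-z'$ and average. Since $\langle u'\cdot\sin u\rangle=0$, we obtain the energy balance
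\begin{equation}\label{energy}
\gamma\big(a^2/2+\langle w'\cdot w'\rangle\big)=\langle z'\cdot\sin u\rangle .
\end{equation}
Let $u^0$ be the sum of the first two terms of \eqref{u}, and put $V=-\sum_n\langle\cos u^0_n\rangle$. By \eqref{vdc}, replacing $u$ by $u^0$ changes the means of $\sin u$ in \eqref{fix} and \eqref{energy} by $O(a^{-1})$. Thus
\begin{align*}
\alpha-\lambda^2&=2a^{-1}[V_a+O(a^{-1})],\\
\gamma&=2ra^{-2}[V_\theta+O(a^{-1})].
\end{align*}
Stationary phase \cite{Stein} at the points $\tau=k\pi$, $0\le k<2p$, gives $\langle\cos u_n^0\rangle$ up to $O(a^{-3/2})$ as
\[
\sqrt{\frac{2}{\pi a\xi_n}}\,\frac1{2p}\sum_{k}\cos\big[\psi_n+\beta_n\cos(\theta+k\pi(r+1))\big].
\]
Modulo $2\pi$, the angles $k\pi(r+1)$ run equally often through the multiples of $2\pi/q$. Hence $V=(\lambda/r)a^{-1/2}h+O(a^{-3/2})$. This holds in the complex strip and may be differentiated. Inserting it in $\Omega=r\sqrt\alpha$ and $\delta=\gamma/\sqrt\alpha$ gives \eqref{Om} and \eqref{de}. $\square$

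\medskip
The Jacobian of the map just constructed is
\begin{equation}\label{J}
\JJ=\frac{\partial(\Omega,\delta)}{\partial(a,\theta)}=2a^{-4}\big[\Delta+O(a^{-1/2})\big].
\end{equation}

\noindent\textbf{Proposition 2.} \textit{If $a_0$ is large enough, a solution of Proposition~1 with $\delta>0$ is stable if and only if $\JJ>0$.}

\smallskip
\textit{Proof.} Let $\MM$ be the monodromy matrix over $[0,\Theta]$, acting on $(y,y')$, of the linearized equation
\[
\mathcal Ay:=\omega^2y''+\delta\omega y'+Ky+(\cos u)\,y=0 .
\]
The Wronskian of two solutions decays as $e^{-\delta\tau/\omega}$. Hence $\MM=dS$, with $d=e^{-\delta T/2}<1$ and $S$ symplectic. Since $\|\cos u\|_*=O(a^{-1/2})$, one integration by parts in Duhamel's formula shows that the fundamental matrix is within $O(a^{-1/2})$ of that of $\lambda^2y''+Ky=0$.

The multipliers of the latter equation are $1$ (twice), the group $e^{i\Theta\lambda_j/\lambda}$ with $j\ge2$, and the conjugate group. By the Lemma, these three sets are disjoint. The invariant Hermitian form $i(\bar y\cdot y'-\bar y'\cdot y)$ is definite on the spectral subspace of each group. It remains definite on the nearby spectral subspaces of $S$, so the corresponding eigenvalues stay on the unit circle. This is Krein's argument \cite{YS}.

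The remaining eigenvalues of $S$ are a pair $\rho,1/\rho$ near $1$, either real or of modulus one. The sign of $\det(\II-\MM)$ is that of $(1-d\rho)(1-d/\rho)$. The numbers $d\rho$ and $d/\rho$ cannot both exceed $1$. Therefore
\begin{equation}\label{crit}
\text{the state is stable}\iff\det(\II-\MM)>0 .
\end{equation}

To find this sign, differentiate \eqref{scaled}. The periodic functions $y_1=u_a$ and $y_2=u_\theta-u'/r$ satisfy
\[
\mathcal Ay_1=\omega_af_1+\delta_af_2,\qquad\mathcal Ay_2=\omega_\theta f_1+\delta_\theta f_2,
\]
where $f_1=-2\omega u''-\delta u'$ and $f_2=-\omega u'$. Let $x_i$ be the initial data of $y_i$. Let $v_i$ be the data at $\tau=\Theta$ of the solution of $\mathcal Ay=f_i$ that starts from zero data. Periodicity gives
\begin{align*}
(\II-\MM)x_1&=\omega_av_1+\delta_av_2,\\
(\II-\MM)x_2&=\omega_\theta v_1+\delta_\theta v_2.
\end{align*}
Complete $(\xi,0),(0,\xi)$ by a basis $E$ of $\xi^\perp\times\xi^\perp$. In this basis, form the matrices $X=[x_1,x_2,E]$ and $Y=[v_1,v_2,(\II-\MM)E]$. Then
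\begin{equation}\label{det}
r\det(\II-\MM)\det X=\JJ\det Y .
\end{equation}

As $a\to\infty$, \eqref{u} gives $x_1\to(\xi,0)$ and $x_2/a\to(0,\xi/r)$, so $\det X>0$. Also $f_1/a\to2\lambda\xi\cos\tau$ and $f_2/a\to\lambda\xi\sin\tau$. The limiting responses are $\xi\tau\sin\tau/\lambda$ and $\xi(\sin\tau-\tau\cos\tau)/(2\lambda)$. Hence $v_1/a\to(0,\Theta\xi/\lambda)$ and $v_2/a\to(-\Theta\xi/(2\lambda),0)$, and
\[
\frac{\det Y}{a^2}\to\frac{\Theta^2}{2\lambda^2}\prod_{j\ge2}\big|1-e^{i\Theta\lambda_j/\lambda}\big|^2>0 .
\]
The claim follows from \eqref{crit} and \eqref{det}. $\square$

\section{Multistability and Frequency Division.}

Let $\mathcal N(\Omega,\delta)$ be the number of stable $T$-periodic states of any amplitude. The function $h$ and its derivatives depend on $a$ only through $a\xi$ modulo $2\pi$. We regard them also as functions of $\theta$ and of a point of the torus $\mathbb T$, the closure of the line $\mathbb R\xi$ in $(\mathbb R/2\pi\mathbb Z)^N$. Let $d\mu$ be the normalized Haar measure of $\mathbb T$, and put $\Delta_+=\max(\Delta,0)$.

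\medskip
\noindent\textbf{Theorem 1.} \textit{Let $N\ge1$, $\sigma>0$, $b\ne0$ and $r=m/p\ne1$ be arbitrary.}

\textit{(a) There are an open interval $I$ and $c>0$ with the following property. For all small $\delta>0$ and all $\Omega\in r\lambda+\delta^{3/5}I$, the chain has at least $c\,\delta^{-2/5}$ stable states with minimal period $2\pi m/\Omega$, output frequency $p\Omega/m$ and amplitude $a\ge c\,\delta^{-2/5}$. If $p=1$ and $N\ge2$, one can take $0\in I$.}

\textit{(b) For $(\Omega,\delta)\in\mathcal D$ with $\delta>0$, every $T$-periodic solution has $a\le C\delta^{-2/5}$.}

\textit{(c) As $\epsilon\to0$, the mean of $\mathcal N$ over the rectangle $|\Omega-r\lambda|<\epsilon^{3/5}$, $0<\delta<\epsilon$ is asymptotic to $\kappa\,\epsilon^{-2/5}$, where}
\begin{equation}\label{kappa}
\kappa=\frac16\int_{\mathbb T}\int_0^{2\pi/p}\!\!\frac{\Delta_+\;d\theta\,d\mu}{\max\big(h_a^2,\,|2h_\theta|^{6/5}\big)}
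\end{equation}
\textit{is finite and positive.}

\smallskip
\textit{Proof of (a).} We first find a point $(a_*,\theta_*)$ where $\Delta>0$ and $h_\theta>0$. The Jacobi-Anger expansion gives $h=-\sum_nc_n{\rm Re}(e^{i\psi_n}G_n)$, with
\begin{equation}\label{G}
G_n(\theta)=J_0(\beta_n)+2\sum_{l\ge1}i^{lq}J_{lq}(\beta_n)\cos lq\theta .
\end{equation}
The function $G_N$ is not constant, because $\beta_N\ne0$ and $J_k(\beta_N)\ne0$ for $k>|\beta_N|$. The coefficient of the highest frequency $e^{2ia\xi_N}$ in $\Delta$ is a nonzero multiple of $G_NG_N''-G_N'^2$. If it vanished identically, $G_N$ would be an exponential, which is impossible for an even nonconstant function. Thus $\Delta\not\equiv0$.

On the other hand,
\[
\Delta=\partial_a(h_ah_{\theta\theta})-\partial_\theta(h_ah_{a\theta})
\]
has zero mean. So $\Delta>0$ on a nonempty open set, and $h_\theta$ cannot vanish throughout that set. Changing $\theta$ to $-\theta$ if necessary gives the required point.

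For $p=1$ and $N\ge2$ we can arrange in addition that $h_a=0$. At $\theta=\pi/2$ we have $h_a=\sum_n c_n\xi_n\sin\psi_n$, which is negative at $a=0$. At $a=3\pi/(4\xi_N)$ it is a positive multiple of
\[
\sum_n\sqrt{t_n}\,\sin\frac{\pi(3t_n-1)}4,\qquad t_n=\frac{\xi_n}{\xi_N}\in\Big[\frac nN,1\Big].
\]
Fewer than $N/3$ terms are negative, each at least $-1/\sqrt6$. More than $N/3$ terms are at least $1/\sqrt3$. The sum is therefore positive, and $h_a$ vanishes at an intermediate $a$, where all $\cos\psi_n>0$.

At this point the Hessian of $h$ is
\begin{align*}
&\textstyle\sum_nc_n\cos\psi_n\,(\xi_n\,da-\beta_n\,d\theta)^2&&(m\text{ odd}),\\
&\textstyle\sum_nc_n\cos\psi_n\,(\xi_n^2\,da^2+\beta_n^2\,d\theta^2)&&(m\text{ even}).
\end{align*}
Both forms are positive definite. For the first, $\beta$ is not parallel to $\xi$, since $\mathbf e$ is not an eigenvector of $K$ when $N\ge2$. The gradient of $h$ is thus a local diffeomorphism. Moving slightly along the curve $h_a=0$, and reflecting $\theta$ if necessary, we obtain $h_\theta>0$.

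Now let $(P,Q)=(h_a,2h_\theta)$ at $(a_*,\theta_*)$. Put $A=(Q/\delta)^{2/5}$ and $\Omega=r\lambda+\nu\delta^{3/5}$. Equations \eqref{Om} and \eqref{de} read
\begin{align}
h_a+O(a^{-1/2})&=\nu Q^{3/5}(a/A)^{3/2},\nonumber\\
2h_\theta+O(a^{-1/2})&=Q\,(a/A)^{5/2}.\label{sys}
\end{align}
Fix a small $\eta>0$, and let $I$ be the interval $|\nu-PQ^{-3/5}|<\eta$. The shifts $\ell$ for which $\ell\xi$ is within $\eta$ of zero modulo $2\pi$ form a relatively dense set. For large $A$ we can therefore choose at least $c'A$ of them, more than $2$ apart, with $|a_*+\ell-A|<\eta A/2$.

After each such shift, \eqref{sys} is a $C^1$ perturbation of size $O(\eta+A^{-1/2})$ of the system $(h_a,2h_\theta)=(P,Q)$ near its nondegenerate root $(a_*,\theta_*)$. It thus has a root within distance $1$ at which $\Delta>\Delta(a_*,\theta_*)/2$. These roots have distinct amplitudes. They are stable by \eqref{J} and Proposition~2.

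\smallskip
\textit{Proof of (b).} Either $a<a_0$, or \eqref{de} gives $\delta\le Ca^{-5/2}$.

\smallskip
\textit{Proof of (c).} Put $s=a\epsilon^{2/5}$ and fix a small $\eta>0$. We estimate the contributions of four ranges of amplitude to $\epsilon^{2/5}$ times the mean.

Solutions with $a\le a_0+3$ have bounded initial data, by \eqref{fix}. The stable ones are isolated fixed points of an analytic period map. The number of connected components of the fibres of a compact semianalytic family is bounded \cite{BM}. This range therefore contributes $O(\epsilon^{2/5})$.

Next consider $j\le a\le j+1$, for an integer $j\ge a_0+2$ with $s_j=j\epsilon^{2/5}\le1$. The map
\[
F=(F_1,F_2)=\big(j^{3/2}(\Omega-r\lambda),\,j^{5/2}\delta\big)
\]
is holomorphic and bounded, uniformly in $j$, on a complex neighbourhood of fixed size of $[j,j+1]\times[0,2\pi]$. The parameter rectangle becomes a product of intervals of lengths $2s_j^{3/2}$ and $s_j^{5/2}$. Let $g_1,g_2$ be the logarithmic potentials of the uniform probability measures on these intervals. They are continuous and subharmonic, and are $O(1+|\log s_j|)$ on bounded sets.

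Where $F$ is locally invertible, the positive measure
\[
dd^c(g_1\circ F_1)\wedge dd^c(g_2\circ F_2)
\]
is a constant times the pullback of the uniform probability measure on the rectangle. Its mass on $[j,j+1]\times[0,2\pi]$ thus bounds the mean number of nondegenerate solutions, up to a constant. The Chern-Levine-Nirenberg inequality \cite{Demailly} states that, for bounded plurisubharmonic functions $\Phi_1,\Phi_2$ on a domain of $\mathbb C^2$, the mass of $dd^c\Phi_1\wedge dd^c\Phi_2$ on a compact subset is at most $C\sup|\Phi_1|\sup|\Phi_2|$. The mean number is therefore $O(1+\log^2s_j)$. Summing over $j$, the range $s\le\eta$ contributes at most
\[
C\int_0^\eta(1+\log^2s)\,ds .
\]

For larger $s$ we change variables from $(\Omega,\delta)$ to $(a,\theta)$. By Proposition~2, the integral of the number of stable states over the rectangle is the integral of $\max(\JJ,0)$ over its preimage. The rectangle has area $2\epsilon^{8/5}$. By \eqref{J}, the range $s\ge1/\eta$ contributes $O(\eta^3)$.

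Finally, in the range $\eta\le s\le1/\eta$, the point $(s,s\epsilon^{-2/5}\xi)$ becomes equidistributed in $[\eta,1/\eta]\times\mathbb T$ as $\epsilon\to0$. By \eqref{Om}, \eqref{de} and \eqref{J}, this range contributes in the limit
\[
\int_\eta^{1/\eta}\frac{ds}{s^4}\int_{\mathbb T}\int_0^{2\pi/p}\!\!\Delta_+\,\chi\;d\theta\,d\mu .
\]
Here $\chi$ is the indicator of the set $|h_a|<s^{3/2}$, $0<2h_\theta<s^{5/2}$, whose boundary has measure zero. The two preceding estimates bound this limit uniformly in $\eta$. Letting $\eta\to0$, integrating in $s$ and using the evenness in $\theta$ gives \eqref{kappa}, with $\kappa<\infty$. It is positive because $\Delta>0$ somewhere. $\square$

\medskip
The windows in (a) are open and accumulate at every point of the dense set $\{r\lambda\}$. Baire's theorem then shows that, for each fixed $b\ne0$ and a residual set of $\Omega$, the total number of stable states is at least $\delta^{-2/5+o(1)}$ along a sequence $\delta\to0$. With a weak drive we can treat almost every frequency, and make different divisors coexist.

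\medskip
\noindent\textbf{Theorem 2.} \textit{For every $N$ and $\sigma$ there are an open interval $W\ni\lambda$ and a countable set of exceptional frequencies with the following property. Suppose that $\Omega$ is not exceptional, and that $r=m/p\ne1$ satisfies $\Omega/r\in W$. Then there are $b_r,k_r>0$ such that, whenever}
\[
0<b<b_r,\qquad0<\delta<k_rb^{\,q},
\]
\textit{the chain has a stable state with minimal period $2\pi m/\Omega$ and output frequency $p\Omega/m$.}

\textit{For all but countably many $\sigma$, the same holds with $W=(\sqrt{1+\lambda^2}-\eta,\sqrt{1+\lambda^2})$ for any small $\eta>0$. The states are then within $O(b)$ of free oscillations of amplitude $O(\sqrt\eta)$.}

\smallskip
Infinitely many ratios are admissible for each $\Omega$, and any finite number of the corresponding states coexist once $b$ and then $\delta$ are small enough.

\smallskip
\textit{Proof.} Apply Proposition~1 with $b=0$, $p=1$ and $m=2$. Equation \eqref{energy} gives $\delta=0$. We obtain free $2\pi$-periodic oscillations $U_a$, of frequency $\omega_f(a)$, holomorphic in a half-strip about a ray $a>a_f$. Since $h_a$ is a nonzero trigonometric polynomial of zero mean, \eqref{Om} shows that $\omega_f-\lambda$ takes both signs. Let $W\ni\lambda$ be an open interval in the range of $\omega_f$.

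Take $a_f$ large enough for the proof of Proposition~2 to apply. The multipliers of $U_a$ over $2\pi$ are then $1$ (twice, by time translation), an isolated group $\rho_2,\dots,\rho_N$ on which the Hermitian form is definite, and the conjugate group.

Now fix $r$. Let $\mathcal B(a)$ be the linearization of \eqref{scaled} at $(U_a,\omega_f,0)$ with respect to $(\Pi u,\omega,\delta)$, on $\Theta$-periodic functions. It is a holomorphic family of Fredholm operators of index zero. It is invertible for large $a$, since \eqref{fix} is then a contraction. By the analytic Fredholm theorem, it is invertible outside a discrete subset of the half-strip.

Outside that subset, the implicit function theorem gives a solution that is holomorphic in $a$ and in the small driving coefficients $B_\pm=be^{\pm i\theta}$. Two symmetries restrict its Taylor series. The change $u(\tau)\to-u(\tau+\pi)$ adds $\pi(r+1)$ to $\theta$, so only monomials $B_+^jB_-^k$ with $j-k$ divisible by $q$ occur in $\omega$ and $\delta$. Time reversal exchanges $B_\pm$ and changes the sign of $\delta$. Hence
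\begin{equation}\label{mel}
\omega=\omega_f(a)+O(b),\qquad\delta=b^{\,q}\big[D(a)\sin q\theta+O(b)\big].
\end{equation}

The essential point is that $D$ does not vanish identically. For large $a$, we extract the coefficient of $b^{\,q}$ from \eqref{de} and \eqref{G} by Cauchy's formula:
\[
a^{5/2}D=\frac{2^{2-q}}{(q-1)!}\sum_nc_n\phi_n^{\,q}\cos\Big(\psi_n+\frac{q\pi}2\Big)+O(a^{-1/2}).
\]
The sum is a nonzero trigonometric polynomial, because the $\xi_n$ are distinct and $\phi_N\ne0$. As $D$ is holomorphic on a connected set, it has only countably many zeros.

Call $a>a_f$ \textit{good} if $\mathcal B(a)$ is invertible, $D(a)\ne0$, and none of the quantities
\[
\omega_f'(a),\quad\prod_{j,k\ge2}\big[1-(\rho_j\rho_k)^p\big],\quad\det X\det Y\big|_{b=0}
\]
vanishes. These three are analytic in $a$. The first is not identically zero. The other two are nonzero for large $a$, by the Lemma and the proof of Proposition~2. So all but countably many $a$ are good. Declare $\Omega$ exceptional if $\Omega=r\omega_f(a)$ for some $r$ and some $a$ that is not good for $r$. This set is countable.

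If $\Omega$ is not exceptional and $\Omega/r\in W$, then $\Omega=r\omega_f(a)$ for a good $a$. We solve \eqref{mel} for $(a,\theta)$, with $\omega$ and $\delta/b^{\,q}\in[0,|D|/2]$ prescribed. At $b=0$ there are nondegenerate roots with $|\cos q\theta|\ge\sqrt3/2$ and either sign of $\cos q\theta$. They persist uniformly for small $b$, and
\[
\JJ=rq\,b^{\,q}\big[\omega_f'D\cos q\theta+O(b)\big].
\]
Since $(\rho_j\rho_k)^p\ne1$, the group $\rho_j^p$ is disjoint from its conjugate and from $1$. The proofs of \eqref{crit} and \eqref{det} therefore apply. The root with $\JJ\det X\det Y>0$ is stable, which proves the first assertion.

For the second assertion, restore $\omega_0$ and vary it at fixed $\sigma$, which is equivalent by scaling. Put $\Lambda_j^2=\omega_0^2+\lambda_j^2$. Let $\omega_0^2$ range over a thin complex neighbourhood of $[0,\infty)$, deprived of the finitely many points where some $\Lambda_j/\Lambda_1$, $j\ge2$, is an integer. The implicit function theorem gives Lyapunov's family of free oscillations,
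\begin{align*}
U_a&=a\,[\xi\cos\tau+O(a^2)],\\
\omega_f^2&=\Lambda_1^2-\tfrac18\omega_0^2a^2\textstyle\sum_n\xi_n^4+O(a^4).
\end{align*}
It is holomorphic in $(a,\omega_0^2)$ on a connected neighbourhood of the corresponding points with $a=0$.

Each ratio $(\Lambda_j+\Lambda_k)/\Lambda_1$ with $(j,k)\ne(1,1)$ is analytic and nonconstant in $\omega_0^2$. Discard the countably many $\omega_0$ at which one of them is rational. For the others, the harmonic limit used above is now reached as $a\to0$, with $\Lambda_j$ in place of $\lambda_j$. All the conditions for a good $a$, except possibly $D\ne0$, then hold for small $a>0$.

The coefficient $D(a,\omega_0^2)$ is holomorphic on the connected set where $\mathcal B$ is invertible. At fixed $a\ne0$ and small $\omega_0$, the system \eqref{fix} with $\omega_0^2\sin u$ in place of $\sin u$ is again a contraction. Equation \eqref{energy} then gives
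\[
\gamma=2r\omega_0^2a^{-2}V_\theta+O(\omega_0^4).
\]
By the Jacobi-Anger expansion, the coefficient of $b^{\,q}$ in $V_\theta$ is a nonzero multiple of
\[
\sin q\theta\sum_n\phi_n^{\,q}J_{qr}(a\xi_n).
\]
This is not identically zero, since the term $n=N$ dominates its Taylor coefficients of high order in $a$. Thus $D\not\equiv0$, and $D$ can vanish identically in $a$ for only countably many $\omega_0$. Discarding these for every $r$, we conclude as before. $\square$

\section{Conclusion.}

The three states and the odd divisors of Ref.~\cite{KL08} are not the limit of what the model allows. Every chain, at every nonzero driving amplitude, divides the frequency by any prescribed positive rational number other than one, in a suitable frequency window. It does so in a number of stable ways that grows as $\delta^{-2/5}$. At all but countably many frequencies, a weak drive sustains as many different output frequencies as desired.

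Theorem~1 covers the chains of Ref.~\cite{KL08}, for which $\sigma\approx2.15\,\omega_0$. With eight pendula, it gives division by two in a window containing $\Omega=2\lambda\approx0.79\,\omega_0$. With twelve, the same holds at $\Omega\approx0.54\,\omega_0$. Both frequencies lie in the forbidden gap.

The results are asymptotic in the damping. The states of Theorem~1 wind the chain through many turns, so they require springs that remain linear under large twist, whereas those of Theorem~2 can be small. We have not estimated how many states survive at the experimental value $\delta=0.01\,\omega_0$. Nor have we proved the stability of the particular one-kink state observed there, or treated the continuum equation.

\end{document}
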